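# Diffusion with critical absorption: exact basins of the logarithmic Barenblatt profiles and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\Delta u^m-u^{m+2/N}$ in $\mathbb R^N$ with $m>(N-2)_+/N$. A bounded nonnegative datum $u_0\not\equiv0$ is attracted by the universal logarithmically corrected Barenblatt profile if and only if $\int_{|x|>R}u_0=o((\log R)^{-N/2})$. At this threshold a continuum of other Barenblatt limits appears, and we determine the basin of each. For fast diffusion we also find the universal second term of the expansion, of order $\log\log t/\log t$, bound the remainder from above and below, and characterize convergence in relative error.

## 1. Introduction and results

Consider
$$\partial_tu=\Delta u^m-u^q\ \text{ in }(0,\infty)\times\mathbb R^N,\qquad m>m_c:=\frac{(N-2)_+}{N},\qquad q=m+\frac2N, \tag{1.1}$$
with initial datum $u_0$. **Throughout, $0\le u_0\in L^\infty(\mathbb R^N)$ and $u_0\not\equiv0$.**

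Put $\alpha=1/(q-1)$ and $\beta=\alpha/N$, so that $1+N\beta(1-m)=2\beta$. Let $t^{-\alpha}F_\mu(xt^{-\beta})$ be the Barenblatt solution of $\partial_tU=\Delta U^m$ with mass $\mu$ (the Gaussian if $m=1$). Set $F=F_1$, $F_0=0$ and $\kappa=\int F^q$. Then
$$F_\mu=D_\mu F,\qquad D_\mu f(y):=\mu^{2\beta}f(\mu^{(1-m)\beta}y),\qquad \int F_\mu^q=\kappa\mu^{1+2/N}.$$
Let $\mu_*=(N/(2\kappa))^{N/2}$ and $F_*=F_{\mu_*}$. We use the variables
$$s=\log t,\qquad \ell(t)=t^\beta(\log t)^{(1-m)\alpha/2},\qquad v(s,y)=(t\log t)^\alpha u(t,\ell(t)y).$$
The classical asymptotic statement is
$$\|v(s)-F_*\|_\infty\to0\qquad(s\to\infty). \tag{1.2}$$

### Previous results

- For $m=1$, see Gmira–Véron [GV], and Herraiz [H] for data $u_0\sim A|x|^{-k}$ with $k>N$. Error estimates for small localized data go back to [BKL].
- For $m>1$, (1.2) is due to Galaktionov–Vázquez [GaV] for compactly supported data. Qi–Liu [QL] extended it to $u_0\le K|x|^{-k}$ with any $k>N$.
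- For $m_c<m<1$, Shi–Wang [SW] treated certain exact power tails. The best result I know is that of Benachour–Iagar–Laurençot [BIL, Theorem 1.2]: (1.2) holds if
$$u_0(x)\le K|x|^{-k},\qquad k=N+\frac{mN(mN-N+2)}{2[2-m+mN(1-m)]}.$$

In [BIL] the limit is described by a constant $A_*$. The identity $2\int F_*^q=N\int F_*$ gives their formula for $A_*$ with outer exponent $N(1-m)/(Nm+2-N)$; the arXiv version misprints half of this exponent.

All these results assume at least power decay of $u_0$. I know of no necessary and sufficient condition for (1.2), and of no rate of convergence when $m<1$.

### New results

Let $T(R)=\int_{|x|>R}u_0\in[0,\infty]$.

**Theorem 1 (exact basins).** *Let $m>m_c$ and $\mu>0$. Then $v(s)\to F_\mu$ uniformly in $\mathbb R^N$ if and only if*
$$\lim_{R\to\infty}\Big(\frac{\log R}{\beta}\Big)^{N/2}T(R)=L(\mu):=\frac{2\kappa}{N}\mu^{1+2/N}-\mu. \tag{1.3}$$
*In that case $\|v(s)-F_\mu\|_1\to L(\mu)$. In particular, (1.2) holds if and only if*
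$$T(R)=o\big((\log R)^{-N/2}\big), \tag{1.4}$$
*and the convergence then also holds in $L^1$.*

The function $L$ is negative on $(0,\mu_*)$ and maps $[\mu_*,\infty)$ bijectively onto $[0,\infty)$. Hence $F_\mu$ occurs as a limit exactly when $\mu\ge\mu_*$.

For example, suppose $u_0\sim A|x|^{-N}(\log|x|)^{-k}$ at infinity, with $A>0$. Then (1.2) holds exactly when $k>1+N/2$. For $k=1+N/2$ the limit is a different profile, which depends on $A$.

Now let $m<1$. Define
$$\Lambda f=f+\beta(1-m)\nabla\cdot(yf),\qquad E(s)=1+\int_0^s\sigma^{N/2}T(e^\sigma)\,d\sigma .$$
Note that $\Lambda F_\mu=\mu\,\partial_\mu F_\mu$, and that (1.4) implies $E(s)=o(s)$.

**Theorem 2 (second term and sharp rate).** *Let $m_c<m<1$. The constant $\omega=\omega(N,m)$ defined in (4.3) has the sign of $m-\frac{N-1}{N}$, and vanishes only at $m=\frac{N-1}N$. Assume (1.4) and set*
$$Q(s)=v(s)-F_*-\omega\,\frac{\log s}{s}\,\Lambda F_* .$$
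*There are $c,C>0$ such that, for large $s$,*
$$\|Q(s)\|_1+\|Q(s)\|_\infty\le C\,\frac{E(s)}{s},\qquad \int Q(s)\ge\frac{cE(s)-C}{s}. \tag{1.5}$$

Consequently $\|Q(s)\|_1=O(1/s)$ if and only if $\int u_0(x)\log^{1+N/2}(e+|x|)\,dx<\infty$. This class contains all the data of [SW] and [BIL]. In this class, for $1\le p\le\infty$,
$$\|v(s)-F_*\|_p=|\omega|\,\|\Lambda F_*\|_p\,\frac{\log\log t}{\log t}+O\Big(\frac1{\log t}\Big).$$
If instead $T(R)\asymp(\log R)^{-N/2-k}$ with $0<k<1$, then $\|v(s)-F_*\|_1\asymp(\log t)^{-k}$.

**Theorem 3 (relative error).** *Let $m_c<m<1$. Then $\|v(s)/F_*-1\|_\infty\to0$ if and only if*
$$T(R)=O\big(R^{N-2/(1-m)}\big). \tag{1.6}$$
*In that case $|Q(s,y)|\le Cs^{-1}F_*(y)$ for all $y$ and all large $s$.*

Condition (1.6) is the one found by Bonforte–Simonov [BS] for the equation without absorption.

**Method.** Selecting the limit through an equation for the mass is classical; see [GaV, BKL]. To reach the optimal class, we show that distant mass is essentially conserved until diffusion reaches it. For the rates, we normalize by the actual mass and subtract a corrector. We then apply Harris's contraction argument, in the form of [HM, CM], uniformly over all truncations of $u_0$.

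## 2. Standard facts

Write $M(t)=\int u(t)$, and let $u^R$ be the solution with datum $u_0\mathbf 1_{B_R}$. Constants $c,C>0$ may depend on $N$, $m$ and $u_0$. We use the following known results.

**(P1)** [KP, PZ] For integrable data, (1.1) generates an order-preserving $L^1$ contraction. Moreover $u\in C([0,\infty);L^1)$,
$$u\le\min\{\|u_0\|_\infty,((q-1)t)^{-\alpha}\},\qquad M'=-\int u^q .$$
In particular $M(t)\ge M(0)\exp(-\|u_0\|_\infty^{q-1}t)$. For any bounded datum, $u$ is the increasing limit of the $u^R$.

**(P2)** A solution of (1.1) lies below the solution $U$ of $\partial_tU=\Delta U^m$ with the same datum. The smoothing effect [V] therefore gives
$$\|u(t)\|_\infty^{q-1}\le C(N,m)\,M(\tau)^{2/N}(t-\tau)^{-1},\qquad 0\le\tau<t.$$

**(P3)** [D, S] Uniformly bounded nonnegative solutions of $\partial_tz=\Delta z^m-\varepsilon z^q$, $0\le\varepsilon\le1$, on $(t_0,\infty)\times\mathbb R^N$ with $t_0>0$, have a common modulus of continuity on $[2t_0,\infty)\times\mathbb R^N$.

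**(P4)** [P, DK] Let $U\ge0$ be a continuous weak solution of $\partial_tU=\Delta U^m$ for $t>0$, bounded in $L^1$, and bounded away from $t=0$. If $U(t)\rightharpoonup\mu\delta_0$ as $t\to0$, then $U$ is the Barenblatt solution of mass $\mu$.

**(P5)** [BIL, Lemma 2.1 and Theorem 2.2] If $m<1$ and $u_0\in L^1$, then $u$ is positive and smooth for $t>0$, and
$$|\nabla u^{(m-1)/2}(t)|\le C(N,m)\big(\|u_0\|_\infty^{(q-1)/2}+t^{-1/2}\big).$$
Starting from time $t/2$ and using (P1), we get $|\nabla u^{(m-1)/2}(t)|\le C(N,m)\,t^{-1/2}$.

**(P6)** [HP, Theorem 2.2] If $m<1$, the solution $U$ in (P2), and hence $u$, satisfies for all $r>0$
$$U(t,x)\le Ct^{-\alpha}\Big(\int_{B_r(x)}u_0\Big)^{2\beta}+C(t/r^2)^{1/(1-m)}.$$

**Cutoffs.** Fix a smooth, radial, nondecreasing function $\phi$ with $\phi=0$ on $B_1$ and $\phi=1$ outside $B_{3/2}$. Put $\phi_R=\phi(\cdot/R)$ and $\chi_R=\phi_R-\phi_{2R}$. Then $0\le\chi_R\le1$, $\chi_R$ is supported in $\{R\le|x|\le3R\}$, and $\chi_R=1$ on $\{3R/2\le|x|\le2R\}$. Also $\phi_R=\sum_{j\ge0}\chi_{2^jR}$.

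## 3. Proof of Theorem 1

For integrable $u_0$, put
$$\rho(t)=(M(t)^{m-1}t)^\beta,\qquad \nu=\min\{2,1/\beta\},\qquad \mathcal M(s)=\int v(s)=s^{N/2}M(e^s).$$
The mass balance reads
$$s\,\mathcal M'(s)=\frac N2\mathcal M(s)-\int v(s)^q. \tag{3.1}$$

**Lemma 1.** *Let $u_0\in L^1$. Then $M$ is slowly varying at infinity. For $t\ge e$ and $R>0$ we have $M(t)\ge c(\log t)^{-N/2}$ and*
$$R^{-2}\int_0^t\!\!\int_{B_{3R}}u^m\le CJ(t,R),\qquad J(t,R):=M(t)\Big(\frac{\rho(t)}R\Big)^\nu .$$

*Proof.* By (P2), $0\le-tM'/M\le CM(t/2)^{2/N}$. Hence $M(2t)/M(t)\to1$ if $M\to0$. The same is trivially true if $M$ has a positive limit. It follows that $(M^{-2/N})'\le C/t$ for $t\ge1$, which gives the lower bound.

Slow variation also gives $\int_0^tM(\tau/2)^a\tau^{b-1}d\tau\le CM(t)^at^b$ for fixed $a,b>0$ and $t\ge e$. If $m<1$, apply this to Hölder's inequality
$$R^{-2}\int_{B_{3R}}u(\tau)^m\le CR^{-1/\beta}M(\tau)^m.$$
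If $m\ge1$, apply it to the bound $\int u(\tau)^m\le CM(\tau/2)^{1+2\beta(m-1)}\tau^{2\beta-1}$, which follows from (P2). ∎

**Lemma 2 (distant mass).** *Let $u_0\in L^1$, let $z$ solve (1.1) with datum $0\le z_0\le u_0$, and let $t\ge e$, $R>0$. Then*
$$\int z(t)\chi_R\le\int z_0\chi_R+CJ(t,R). \tag{3.2}$$
*If moreover $\int_{R\le|x|\le3R}z_0\le\delta(\log t)^{-N/2}$ with $0<\delta\le1$, then*
$$\int z(t)\chi_R\ge e^{-C\delta^{1/N}}\int z_0\chi_R-CJ(t,R). \tag{3.3}$$
*Here $J$ is computed from $u$, and $C$ does not depend on $z_0$ or $\delta$.*

*Proof.* We have $z\le u$ and
$$\frac d{d\tau}\int z\chi_R=\int z^m\Delta\chi_R-\int z^q\chi_R .$$
So Lemma 1 gives (3.2).

For (3.3), comparison lets us replace $z_0$ by its restriction to $\{R\le|x|\le3R\}$. Put $\epsilon=\delta^{2/N}/\log t\le1$. By (P1) and (P2), $\|z(\tau)\|_\infty^{q-1}\le C\min\{1,\epsilon/\tau\}$. Hence
$$\int_0^t\|z(\tau)\|_\infty^{q-1}d\tau\le C\epsilon\big(1+\log(t/\epsilon)\big)\le C\delta^{1/N}.$$
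Gronwall's inequality gives (3.3). ∎

Consider the condition
$$T(R)-T(KR)=o\big((\log R)^{-N/2}\big)\quad\text{for some, and hence every, }K>1. \tag{H}$$

**Lemma 3.** *Assume that $u_0\in L^1$, that $\mathcal M$ is bounded, and that (H) holds. Put $\Theta(s)=s^{N/2}T(\ell(e^s))$. Then*
$$\big\|v(s)-F_{(\mathcal M(s)-\Theta(s))_+}\big\|_\infty\to0 .$$

*Proof.* By Lemma 1, $\mathcal M\asymp1$, so $\rho\asymp\ell$. With $t=e^s$, set
$$z_s(\tau,y)=(ts)^\alpha u(t\tau,\ell(t)y).$$
Then $z_s(1)=v(s)$ and $\partial_\tau z_s=\Delta z_s^m-s^{-1}z_s^q$. For fixed $\tau>0$ and $s\to\infty$, (P2) and slow variation give $z_s(\tau)\le C\tau^{-\alpha}$ and $\int z_s(\tau)=\mathcal M(s)+o(1)$.

Fix $r,\tau>0$. Apply Lemma 2 to $u$ at time $t\tau$, with $R=2^jr\ell(t)$ and $j\ge0$. Since $\log\ell(t)\sim\beta s$, (H) allows us to take $\delta=o(1)$ uniformly in $j$. It also gives $s^{N/2}\int u_0\phi_{r\ell(t)}=\Theta(s)+o(1)$. Summing over $j$, we obtain
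$$(1-o(1))\Theta(s)-C(\tau^\beta/r)^\nu-o(1)\le\int z_s(\tau)\phi_r\le\Theta(s)+C(\tau^\beta/r)^\nu+o(1),$$
with $C$ independent of $r$ and $\tau$. In particular $\Theta$ is bounded, and
$$\Big|\int z_s(\tau)(1-\phi_r)-(\mathcal M(s)-\Theta(s))\Big|\le C(\tau^\beta/r)^\nu+o(1).$$

Let $s_n\to\infty$. By (P3), along a subsequence $\mathcal M(s_n)-\Theta(s_n)\to\bar\mu$ and $z_{s_n}\to U$ locally uniformly for $\tau>0$. The limit solves $\partial_\tau U=\Delta U^m$ and satisfies
$$\Big|\int U(\tau)(1-\phi_r)-\bar\mu\Big|\le C(\tau^\beta/r)^\nu .$$
Letting $r\to\infty$ gives $\int U(\tau)=\bar\mu\ge0$. Letting $\tau\to0$ then gives $U(\tau)\rightharpoonup\bar\mu\delta_0$. By (P4), $v(s_n)\to F_{\bar\mu}$ locally uniformly.

Finally, (3.2) and (H) give $\sup_{r\ge K}\int v(s)\chi_r\le CK^{-\nu}+o(1)$. Every unit ball far from the origin lies in some set $\{\chi_r=1\}$. By (P3), $v(s)$ is therefore uniformly small outside a large ball when $s$ is large. So the convergence is uniform in $\mathbb R^N$. ∎

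### Sufficiency

Assume (1.3) and write $L=L(\mu)\ge0$. Then $u_0\in L^1$, (H) holds, and $\Theta(s)\to L$.

We first bound $\mathcal M$. Summing (3.2) gives
$$\int_{|x|>2K\rho(t)}u(t)\le T(K\rho(t))+CK^{-\nu}M(t).$$
Fix $K$ with $CK^{-\nu}\le1/4$. Lemma 1 gives $\log\rho(t)\sim\beta s$. Hence, whenever $s$ is large and $\mathcal M(s)\ge4(L+1)$, at least half of the mass lies in $B_{2K\rho(t)}$. Hölder's inequality then yields $\int v^q\ge c\,\mathcal M^{1+2/N}$. By (3.1), $\mathcal M$ is bounded.

Lemma 3 now applies. Since $v$ is bounded in $L^1$, its conclusion also holds in $L^q$. Thus (3.1) becomes
$$\frac{d\mathcal M}{d\log s}=\frac N2\mathcal M-\kappa(\mathcal M-L)_+^{1+2/N}+o(1).$$
The function $\frac N2\xi-\kappa(\xi-L)_+^{1+2/N}$ is positive on $(0,\mu+L)$ and negative on $(\mu+L,\infty)$. For large $s$, $\mathcal M$ stays in a compact subset of $(0,\infty)$. Hence $\mathcal M\to\mu+L$, and Lemma 3 gives $v\to F_\mu$ uniformly.

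By dominated convergence,
$$\|v-F_\mu\|_1=\mathcal M-\mu+2\int(F_\mu-v)_+\to L .$$

### Necessity

Assume that $v\to F_\mu$ uniformly. There are a ball $B$ and constants $s_1,C_1$ such that, for $s\ge s_1$, we have $v^{q-1}\le N/4$ outside $B$ and $\int_Bv^q\le C_1$. Since $u^R\le u$, identity (3.1) for $u^R$ gives
$$s(\mathcal M^R)'\ge\tfrac N4\mathcal M^R-C_1\qquad(s\ge s_1).$$
If $\mathcal M^R$ exceeded $4C_1/N$ at some $s\ge s_1$, it would tend to infinity. This contradicts the sufficiency part, applied to $u^R$. Hence $\mathcal M^R\le4C_1/N$ for $s\ge s_1$.

Letting $R\to\infty$ and using (P1), we find that $u_0\in L^1$ and that $\mathcal M$ is bounded. Therefore $\int v^q\to\kappa\mu^{1+2/N}$, and boundedness in (3.1) forces
$$\mathcal M(s)\to\frac{2\kappa}N\mu^{1+2/N}=\mu+L(\mu).$$

Suppose that (H) fails. Then there are $\delta\in(0,1]$ and $R_n\to\infty$ such that
$$\int_{3R_n/2\le|x|\le2R_n}u_0\ge2\delta(\beta^{-1}\log R_n)^{-N/2}.$$
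Fix $K$ and choose $s_n\to\infty$ with $K\ell(e^{s_n})=R_n$. For large $n$, choose $0\le z_0\le u_0$ supported in this annulus and of mass $\delta s_n^{-N/2}$. By (3.3) and comparison,
$$\int F_\mu\chi_K=\lim_n\int v(s_n)\chi_K\ge e^{-C}\delta-CK^{-\nu}.$$
This is false for large $K$. So (H) holds.

Lemma 3 now gives $\mathcal M-\Theta\to\mu$, that is, $\Theta\to L(\mu)$. Since $\ell$ is continuous and $\log\ell(e^s)\sim\beta s$, this is (1.3). ∎

## 4. Proof of Theorem 2

From now on $m_c<m<1$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\|\cdot\|_X=\|\cdot\|_1+\|\cdot\|_\infty$. We have
$$F=(a_0+b_0|y|^2)^{-1/(1-m)},\qquad b_0=\frac{\beta(1-m)}{2m},\qquad \frac2{1-m}>N,$$
where $a_0$ is fixed by $\int F=1$. Direct computation gives
$$\nabla F=-\frac\beta m\,yF^{2-m},\qquad \Lambda F=2\beta a_0F^{2-m},\qquad\int\Lambda F=1. \tag{4.1}$$

### 4.1. The corrector and the constant $\omega$

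Let $g=F^q-\kappa\Lambda F$. Then $\int g=0$ and $|g|\le CF$. Define smooth radial functions $\psi$ and $\Phi$ by
$$\psi'(r)=\frac1{r^{N-1}F(r)}\int_0^rg(\xi)\xi^{N-1}d\xi,\qquad \Phi=\frac1mF^{2-m}\psi,\qquad\int\Phi=0 .$$
The last condition fixes the additive constant in $\psi$.

Since $\int g=0$, the integral over $(0,r)$ equals minus the integral over $(r,\infty)$. Hence $|\psi'|\le Cr$, and differentiating gives $|\psi''|\le C$. Thus $h=\Phi/F$ satisfies $|\nabla^kh|\le C\langle y\rangle^{-k}$ for $k=0,1,2$. By (4.1),
$$\Delta(mF^{m-1}\Phi)+\beta\nabla\cdot(y\Phi)=\nabla\cdot(F\nabla\psi)=g. \tag{4.2}$$
Set
$$c_1=q\int F^{q-1}\Phi,\qquad \omega=-\frac{N^2c_1}{4\kappa^2}. \tag{4.3}$$

To find the sign of $\omega$, put $m_1=(N-1)/N$ and write
$$g=F^{2-m}\big(F^{2(m-m_1)}-2\beta a_0\kappa\big).$$
If $m=m_1$, then $\int g=0$ forces $g=0$, so $\omega=0$.

If $m>m_1$, then $g$ changes sign once, from positive to negative, so $\psi'>0$ for $r>0$. Thus $\Phi$ changes sign once, at some $r_0$, from negative to positive. Therefore
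$$c_1=q\int\big(F^{q-1}-F(r_0)^{q-1}\big)\Phi<0,$$
and $\omega>0$. If $m<m_1$, all these signs are reversed.

### 4.2. Normalization by the mass

Assume (1.4), and fix $R_0\ge1$ with $u^{R_0}\not\equiv0$. We treat all the solutions $u^R$, $R_0\le R\le\infty$, together, where $u^\infty=u$. We usually omit the superscript. **All constants, including a large starting time $s_0$, are independent of $R$.**

With $t=e^s$, define
$$w(s,y)=M(t)^{-1}\rho(t)^Nu(t,\rho(t)y),\qquad \varepsilon(s)=M(t)^{2/N},\qquad I(s)=\int w^q .$$
Then $\int w=1$ and $v=D_{\mathcal M}w$. With $b(s)=\beta+\beta(1-m)\varepsilon I$, equation (1.1) becomes
$$\partial_sw=\Delta w^m+b\nabla\cdot(yw)+\varepsilon(Iw-w^q),\qquad (1/\varepsilon)'=\frac2NI. \tag{4.4}$$

Since $v^{R_0}\le v^R\le v^\infty$, Theorem 1 shows that $v^R\to F_*$ in $X$ uniformly in $R$. Hence $\|w-F\|_X\to0$ and $s\varepsilon\to N/(2\kappa)$, uniformly in $R$. By (P5), $|\nabla w^{(m-1)/2}|\le C$. Since $w(s,0)\to F(0)$, it follows that
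$$cF\le w\le C,\qquad|\nabla w|\le C\qquad(s\ge s_0). \tag{4.5}$$

Put $W=F+\varepsilon\Phi=F(1+\varepsilon h)$ and $d=w-W$. The bounds on $h$ give
$$\big|\Delta(W^m-F^m-m\varepsilon F^{m-1}\Phi)\big|\le C\varepsilon^2F^m\langle y\rangle^{-2}\le C\varepsilon^2F.$$
Using (4.2) and $|\varepsilon'|\le C\varepsilon^2$, we obtain
$$\Delta W^m+b\nabla\cdot(yW)+\varepsilon(IW-W^q)-\partial_sW=\varepsilon(I-\kappa)\Lambda F+O(\varepsilon^2F).$$
The left side has integral $\varepsilon(I-\int W^q)$. Also $|I-\kappa|\le C(\|d\|_1+\varepsilon)$. Subtracting from (4.4), we get
$$\partial_sd=\Delta(ad)+b\nabla\cdot(yd)+f,\qquad \int d=\int f=0, \tag{4.6}$$
where
$$|f|\le C\varepsilon|d|+C\varepsilon(\|d\|_1+\varepsilon)F,\qquad a=m\int_0^1\big(\xi w+(1-\xi)W\big)^{m-1}d\xi .$$

By (4.5), $a\ge c$, and $\nabla a$ is bounded on each ball uniformly in $s$ and $R$. Dropping $\xi w$ from the integrand gives
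$$a\le W^{m-1}\le(1+C\varepsilon)(a_0+b_0|y|^2). \tag{4.7}$$

### 4.3. Contraction on functions of zero mass

Let $P(s,\sigma)$ be the evolution operator of the linear equation
$$\partial_sz=\Delta(az)+b\nabla\cdot(yz)=\nabla\cdot\big(a\nabla z+(\nabla a+by)z\big).$$
For nonnegative data it is the increasing limit of the Dirichlet problems on balls.

By (4.7), the cutoffs $\zeta_n=1-\phi_n$ satisfy
$$|a\Delta\zeta_n|+|by\cdot\nabla\zeta_n|\le C\mathbf 1_{\{|y|\ge n\}}.$$
Testing the equation and Kato's inequality with $\zeta_n$ shows that $L^1$ solutions conserve their integral and are unique. So $P$ is a positive, mass-preserving contraction of $L^1$, and Duhamel's formula applies to (4.6).

Fix $0<\theta<\frac2{1-m}-N$. Put $V=\langle y\rangle^\theta$ and $\|z\|_V=\int|z|V$. Note that $\|F\|_V<\infty$.

**Lemma 4.** *There are $C,\gamma>0$ such that, if $\int z=0$ and $s\ge\sigma\ge s_0$, then*
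$$\|P(s,\sigma)z\|_V\le Ce^{-\gamma(s-\sigma)}\|z\|_V .$$

*Proof.* By (4.7) and $b\ge\beta$, as $|y|\to\infty$ we have
$$a\Delta V-by\cdot\nabla V\le\theta\big[(1+C\varepsilon)b_0(\theta+N-2)_+-\beta+o(1)\big]V .$$
Our choice of $\theta$ gives $b_0(\theta+N-2)_+<\beta$. So, for $s_0$ large, there is $\lambda>0$ with $a\Delta V-by\cdot\nabla V\le-\lambda V+C$ everywhere. Integrating in the Dirichlet approximations and passing to the limit, we get, for every $z$,
$$\|P(s,\sigma)z\|_V\le e^{-\lambda(s-\sigma)}\|z\|_V+C_0\|z\|_1. \tag{4.8}$$

Write $P=P(\sigma+1,\sigma)$, $k=e^{-\lambda}$ and $K=2C_0/(1-k)$. Suppose that $z\ge0$ and $\|z\|_V\le2K\|z\|_1$. By (4.8), half of the mass of $P(\sigma+\frac12,\sigma)z$ lies in a fixed ball. The parabolic Harnack inequality [AS] then gives $Pz\ge c\|z\|_1$ on $B_1$.

Now let $\int z=0$. There are two cases.

- If $\|z\|_V\le K\|z\|_1$, the preceding bound applies to both $z_+$ and $z_-$. Cancellation on $B_1$ gives $\|Pz\|_1\le(1-c_0)\|z\|_1$ for a fixed $c_0>0$.
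- If $\|z\|_V>K\|z\|_1$, then (4.8) gives $\|Pz\|_V\le\frac{1+k}2\|z\|_V$, while $\|Pz\|_1\le\|z\|_1\le\|z\|_V$.

In both cases $P$ contracts the norm $\|z\|_1+\frac{c_0}{2C_0}\|z\|_V$ by a fixed factor less than one. This norm is equivalent to $\|\cdot\|_V$, so iteration and (4.8) finish the proof. ∎

### 4.4. The $L^1$ estimate

First let $R<\infty$. The Barenblatt solution of mass $\mu$ can be written as
$$\Big(\frac t{a_0(\mu^{m-1}t)^{2\beta}+b_0|x|^2}\Big)^{1/(1-m)}.$$
Take $t_R=(a_0+b_0)\|u_0\|_\infty^{1-m}R^2$, and choose $\mu$ with $(\mu^{m-1}t_R)^\beta=R$. At time $t_R$ this solution dominates $u_0\mathbf 1_{B_R}$. Hence
$$u^R(t,x)\le\Big(\frac{t+t_R}{b_0|x|^2}\Big)^{1/(1-m)} .$$
So $\|d(s)\|_V$ is locally bounded in $s$, and $\|d(s_0)\|_V\le C(s_0)R^{2/(1-m)}$.

By (4.6) and Lemma 4,
$$\|d(s)\|_V\le Ce^{-\gamma(s-s_0)}\|d(s_0)\|_V+C\int_{s_0}^se^{-\gamma(s-\sigma)}\big(\sigma^{-1}\|d(\sigma)\|_V+\sigma^{-2}\big)d\sigma .$$
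Choose $s_0$ with $C/s_0\le\gamma/2$. Gronwall's inequality gives
$$\|d(s)\|_V\le CR^{2/(1-m)}e^{-\gamma s/2}+Cs^{-2}.$$
With $\eta=\min\{1,2\beta,\gamma(1-m)/8\}$, we conclude that
$$\|d^R(s)\|_1\le Cs^{-2}\qquad\text{for } s\ge s_0,\ \ R_0\le R\le e^{\eta s}. \tag{4.9}$$

Now compare $u$, at time $e^s$, with $u^R$ for $R=e^{\eta s}$. By the $L^1$ contraction,
$$\|v(s)-v^R(s)\|_1=\mathcal M(s)-\mathcal M^R(s)\le s^{N/2}T(e^{\eta s}).$$
For each of these two solutions,
$$\mathcal M\|d\|_1=\big\|v-D_{\mathcal M}(F+s^{-1}\mathcal M^{2/N}\Phi)\big\|_1 .$$
The map $\mu\mapsto D_\mu(F+s^{-1}\mu^{2/N}\Phi)$ is Lipschitz into $L^1$ near $\mu_*$, uniformly in $s\ge1$. Therefore, for large $s$,
$$\|d^\infty(s)\|_1\le Cs^{-2}+Cs^{N/2}T(e^{\eta s}). \tag{4.10}$$

Since $T$ is nonincreasing and $\eta\le1$,
$$s^{1+N/2}T(e^{\eta s})\le C\int_0^s\sigma^{N/2}T(e^{\eta\sigma})\,d\sigma\le CE(s). \tag{4.11}$$
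In particular, $\|w^\infty(s)-F\|_1\le CE(s)/s$.

### 4.5. The uniform estimate

Take $R=\infty$ and $z=w-F$. By (4.4),
$$\partial_sz=m\nabla\cdot\big(w^{m-1}\nabla z+(w^{m-1}-F^{m-1})\nabla F\big)+b\nabla\cdot(yz)+\tilde f,\qquad\|\tilde f\|_X\le C/s .$$
For $\xi\ge c$ we have $\xi^{1-m}(\xi^{m-1}-1)^2\le C(\xi-1)^2$. Taking $\xi=w/F$, and using (4.5) and (4.1), we get
$$w^{1-m}(w^{m-1}-F^{m-1})^2|\nabla F|^2\le CF^{m-3}|\nabla F|^2z^2\le Cz^2 .$$

Test the equation with $|z|^{p-2}z\,\zeta_n^2$, where $p\ge2$. The cutoff errors vanish as $n\to\infty$, because $c\le w^{m-1}\le C\langle y\rangle^2$. Young's inequality gives
$$\frac d{ds}\int|z|^p\le-c\int\big|\nabla|z|^{p/2}\big|^2+Cp^2\int|z|^p+\|\tilde f\|_p^p,$$
with $c$ and $C$ independent of $p$.

We use Moser iteration. Fix a large $s$ and put
$$X_k=\max\Big\{\sup_{[s-2^{-k},s]}\|z\|_{2^k},\ \sup_{[s-1,s]}\|\tilde f\|_X\Big\}.$$
For $p=2^k$ with $k\ge1$, let $Y=X_{k-1}^{-p}\int|z|^p$. Nash's inequality, applied to $|z|^{p/2}$, gives
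$$Y'\le-cY^{1+2/N}+Cp^2Y+1\qquad\text{on }[s-2^{1-k},s].$$
Hence $Y\le Cp^N$ on $[s-2^{-k},s]$, and so $X_k\le(C2^{kN})^{2^{-k}}X_{k-1}$. The product of these factors converges, which gives $\|z(s)\|_\infty\le CX_0$. Together with §4.4, this proves
$$\|w(s)-F\|_X\le CE(s)/s. \tag{4.12}$$

### 4.6. The mass, and the upper bound in (1.5)

For any $R\in[R_0,\infty]$, put $Z=1/\varepsilon\sim2\kappa s/N$. Since $I=\kappa+c_1\varepsilon+O(\varepsilon^2+\|d\|_1)$, equation (4.4) gives
$$Z'=\frac2N\Big(\kappa+\frac{c_1}Z\Big)+O(s^{-2}+\|d\|_1).$$
Define
$$\Gamma(s)=s-\frac N{2\kappa}\Big(Z-\frac{c_1}\kappa\log Z\Big).$$
The terms of order $1$ and $1/Z$ cancel in $\Gamma'$, so
$$|\Gamma'|\le C(s^{-2}+\|d\|_1). \tag{4.13}$$

For $R=\infty$, (4.10) and (4.11) yield $|\Gamma(s)|\le CE(s)=o(s)$. By the definitions of $\Gamma$ and $\omega$,
$$\Big(\frac{\mathcal M}{\mu_*}\Big)^{-2/N}=\frac{NZ}{2\kappa s}=1-\frac{2\omega}N\frac{\log s}s-\frac{\Gamma(s)}s+O(1/s).$$
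Therefore
$$\frac{\mathcal M(s)}{\mu_*}=1+\omega\frac{\log s}s+\Big(\frac N2+o(1)\Big)\frac{\Gamma(s)}s+O(1/s). \tag{4.14}$$

Near $\mu_*$, the explicit formula for $F_\mu$ gives
$$F_\mu=F_*+(\mu/\mu_*-1)\Lambda F_*+O\big((\mu-\mu_*)^2F_*\big),\qquad|\Lambda F_*|\le CF_*.$$
Since $v=F_{\mathcal M}+D_{\mathcal M}(w-F)$, we obtain the pointwise bound
$$|Q(s)|\le|D_{\mathcal M}(w-F)|+C\,\frac{E(s)}s\,F_* . \tag{4.15}$$
With (4.12), this proves the upper bound in (1.5).

### 4.7. The lower bound in (1.5)

We have $\int Q=\mathcal M-\mu_*-\mu_*\omega s^{-1}\log s$. By (4.14), it suffices to show
$$\Gamma^\infty(s)\ge cE(s)-C. \tag{4.16}$$
The definition of $\Gamma$ and the mean value theorem give, for $R_0\le R\le R'\le\infty$ and large $s$,
$$\Gamma^{R'}(s)-\Gamma^R(s)\ge cs^{1+N/2}(M^{R'}-M^R)(e^s)\ge0. \tag{4.17}$$

*Step 1: the effect of one shell.* Let $R$ be large and $2R\le R'\le\infty$. Put $t_1=R^{1/(2\beta)}$, so that the radius $\rho$ of $u$ satisfies $\rho(t_1)\le R^{3/4}$.

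At time $t_1$ and radii $2^jR$, apply (3.2) to $u^R$ and (3.3) to $u^{R'}$. By (1.4), we may take $\delta=1$. Summing over $j\ge0$, we find that $Y=M^{R'}-M^R$ satisfies
$$Y(t_1)\ge\int(u^{R'}-u^R)(t_1)\,\phi_R\ge c\big(T(2R)-T(R')\big)-CR^{-\nu/4}.$$
For $t\ge t_1$ we have
$$Y'\ge-q\|u(t)\|_\infty^{q-1}Y\ge-\frac{CY}{t\log t}.$$
So $Y$ decreases by at most a fixed factor between the times $t_1$ and $R^{4/\eta}$. Writing $R=e^{\eta\sigma}$ and using (4.17), we get, for $\sigma\ge s_1$ with $s_1$ large,
$$\Gamma^{R'}(4\sigma)-\Gamma^R(4\sigma)\ge c\sigma^{1+N/2}\big(T(e^{2\eta\sigma})-T(R')\big)-C/\sigma. \tag{4.18}$$

*Step 2: summing the shells.* Fix $s\ge4s_1$. For $\sigma\in[s_1,\infty]$, let $G(\sigma)$ denote $\Gamma^R(s)$ with $R=e^{\eta\sigma}$. By (4.17), $G$ is nondecreasing.

By (4.9) and (4.13), if $R_0\le R\le e^{\eta\sigma}$, then $\Gamma^R$ varies by at most $C/\sigma$ on $[\sigma,\infty)$. In particular $G(s_1)\ge-C$. Together with (4.18) for $R'=e^{4\eta\sigma}$, this also gives
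$$G(4\sigma)-G(\sigma)\ge c\sigma^{1+N/2}\big(T(e^{2\eta\sigma})-T(e^{4\eta\sigma})\big)-C/\sigma\qquad(s_1\le\sigma\le s/4).$$
Taking $R'=\infty$ and $\sigma=s/4$ in (4.18) gives
$$G(\infty)-G(s/4)\ge cs^{1+N/2}T(e^{\eta s/2})-C.$$

Sum the first inequality over $\sigma=2^{-j}s\ge s_1$ with $j\ge2$, and add the second. The errors $C/\sigma$ have a bounded sum, and the left sides add up to at most $3(G(\infty)-G(s_1))$. Hence
$$\Gamma^\infty(s)=G(\infty)\ge c\int u_0(x)\min\{\log_+|x|,s\}^{1+N/2}dx-C .$$
By Fubini's theorem, the integral equals $(1+N/2)(E(s)-1)$. This proves (4.16), and with it Theorem 2. ∎

## 5. Proof of Theorem 3

### Necessity

Convergence in relative error implies (1.2), so $u_0\in L^1$ by Theorem 1. It also implies $u(t_0,x)\le C\langle x\rangle^{-2/(1-m)}$ for some $t_0$.

Following [HP], take $\phi$ to be a high power of a cutoff, so that $|\Delta\phi|\le C\phi^m$. By Hölder's inequality, $Y(t)=\int u(t)\phi_R$ satisfies
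$$Y'\ge-CY-CR^{-1/\beta}Y^m .$$
Hence $Y(0)^{1-m}\le C\big(Y(t_0)^{1-m}+R^{-1/\beta}\big)$. Since $(1-m)\big(\frac2{1-m}-N\big)=1/\beta$, the right side is at most $CR^{-1/\beta}$. This gives (1.6).

### Sufficiency

Assume (1.6). Then (1.4) holds and $E$ is bounded, so (4.12) gives $\|w(s)-F\|_\infty\le C/s$. Moreover, (P6) with $r=|x|/2$ gives $w(s)\le C(s)F$ for each fixed $s$.

By (4.4), $w$ solves $\mathcal Pw=0$, where
$$\mathcal Pz=\partial_sz-\Delta z^m-b\nabla\cdot(yz)-\varepsilon(I-w^{q-1})z .$$
For any positive function $\xi(s)$,
$$\frac{\mathcal P(\xi F)}{\xi F}=\frac{\xi'}\xi+\beta(\xi^{m-1}-1)\frac{\nabla\cdot(yF)}F+O(1/s),$$
where the last term does not depend on $\xi$. Since $2/(1-m)>N$, there is $K$ with $\nabla\cdot(yF)\le-cF$ for $|y|\ge K$.

Take $\xi_\pm=(1+C_1/s)^{\pm1}$. Then
$$|\xi_\pm'/\xi_\pm|\le1/s,\qquad\pm(1-\xi_\pm^{m-1})\ge c\min\{1,C_1/s\}.$$
Hence $\pm\mathcal P(\xi_\pm F)\ge0$ for $|y|\ge K$ and $s\ge s_2$, provided that $s_2$ and $C_1$ exceed fixed thresholds.

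Fix such an $s_2$. Using (4.5) and the two bounds on $w$ above, enlarge $C_1$ so that
$$\xi_-F\le w\le\xi_+F \tag{5.1}$$
holds at $s=s_2$ for all $y$, and for all $s\ge s_2$ when $|y|\le K+1$.

Apply Kato's inequality to $(w-\xi_+F)_+$ and $(\xi_-F-w)_+$, and test with $\zeta_n$. The cutoff errors vanish, because
$$|w^m-(\xi_\pm F)^m|\le C\langle y\rangle^2|w-\xi_\pm F| .$$
Gronwall's inequality shows that both positive parts are zero. So (5.1) holds everywhere for $s\ge s_2$, that is, $|w-F|\le Cs^{-1}F$.

Now (4.15) gives $|Q|\le Cs^{-1}F_*$. Since $|\Lambda F_*|\le CF_*$, we also get $\|v(s)/F_*-1\|_\infty\to0$. ∎
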